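\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\heading}[1]{\medskip\noindent\underline{\bf #1}\ }
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{TA1}{Theorem A1}
\numberwithin{equation}{section}

\begin{document}
\title[Regularity of rough solutions]{Propagation of regularity for rough solutions of quasilinear equations of KdV type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
One-sided regularity is known to propagate for $H^7$ solutions of quasilinear equations of KdV type. We prove that regularity propagates to the left for every weak solution with $\p_x^2u\in C^\alpha$, $\alpha>1/3$, in particular for solutions in $H^s$, $s>17/6$. This fails for small $\alpha>0$. We also construct solutions with the propagation property for data in $H^4$, under a condition on the equation which is necessary and sufficient.
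\end{abstract}
\maketitle

\section{Introduction}

This paper deals with the transfer of one-sided smoothness by real solutions of the quasilinear equation of Korteweg-de Vries (KdV) type
\begin{equation}\label{eq}
\p_tu+a(u,\p_xu,\p_x^2u)\,\p_x^3u+b(u,\p_xu,\p_x^2u)=0.
\end{equation}
Throughout, $a=a(y,y',z)>0$ and $b=b(y,y',z)$ are smooth on $\R^3$. We ask how rough a solution may be while this transfer still takes place.

The phenomenon was discovered by Isaza, Linares and Ponce \cite{ILP} for the generalized KdV equation. See \cite{KLPV} for fractional derivatives, and \cite{GR} for recent results on semilinear models. For \eqref{eq} with $b(0)=0$, Linares, Ponce and Smith obtained the following statement, building on Craig, Kappeler and Strauss \cite{CKS}.

\begin{TA1}[\cite{LPS}]
Assume that $\p_zb\le0$. Let $n>m\ge7$ be integers and $u_0\in H^m(\R)\cap H^n((x_0,\infty))$. Then the unique local solution $u\in L^\infty([0,T]:H^m(\R))$ with datum $u_0$ satisfies, for all $\epsilon,v,R>0$,
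\begin{equation}\label{prop}
\begin{split}
&\sup_{0\le t\le T}\|u(t)\|^2_{H^n((x_0+\epsilon-vt,\infty))}\\
&\qquad+\int_0^T\|u(t)\|^2_{H^{n+1}((x_0+\epsilon-vt,\,x_0+R+vt))}\,dt<\infty.
\end{split}
\end{equation}
\end{TA1}

The proof in \cite{LPS} is written for the model
\begin{equation}\label{model}
\p_tu+(1+(\p_x^2u)^2)\,\p_x^3u=0,
\end{equation}
whose scale invariant spaces are $\dot H^{5/2}$ and $\dot W^{2,\infty}$. We know of no propagation result for \eqref{eq} below $H^7$. Well-posedness was studied further by Akhunov, Ambrose and Wright \cite{AAW}, for fully nonlinear equations in $H^7$ with some reduction in special cases, and by Harrop-Griffiths \cite{HG} for $a\equiv1$.

To treat rough solutions, put $U=(u,\p_xu,\p_x^2u)$ and write \eqref{eq} as
\begin{equation}\label{weak}
\p_tu+\p_xA(U)+B(U)=0,
\end{equation}
where $A=\int_0^za(y,y',z')\,dz'$ and $B=b-y'\p_yA-z\,\p_{y'}A$. Let $I$ be an open interval. A \emph{weak solution of class $C^{2,\alpha}$} on $I\times[0,T]$ is a distributional solution $u\in L^\infty([0,T]:C^{2,\alpha}_\loc(I))$ of \eqref{weak}. By the equation and the Arzel\`a--Ascoli theorem we may take $U$ continuous. We call a point \emph{$n$-regular} if $u\in L^\infty_tH^n_x\cap L^2_tH^{n+1}_x$ on a rectangle which is a neighborhood of that point in $I\times[0,T]$.

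Our main result is local. It requires no condition on $b$, no uniqueness, and no approximation by smooth solutions.

\begin{theorem}\label{thm1}
Let $\alpha>1/3$ and $n\ge4$ be real numbers, and let $u$ be a weak solution of class $C^{2,\alpha}$ on $I\times[0,T]$. Let $x_0<x_1$ belong to $I$ and let $t_0\in[0,T]$. If $t_0=0$, assume that $u(\cdot,0)$ is in $H^n$ near $[x_0,x_1]$. If $(x_1,t_0)$ is $n$-regular, then so is $(x_0,t_0)$.
\end{theorem}

Sobolev embedding and a finite covering give the next statement.

\begin{corollary}\label{cor}
Let $s>17/6$ and $n\ge4$. Let $u\in L^\infty([0,T]:H^s(\R))$ solve \eqref{weak}, with $u(\cdot,0)\in H^n((x_0,\infty))$. Suppose that for some $x_1$, however large,
$$u\in L^\infty([0,T]:H^n((x_1,\infty)))\cap L^2([0,T]:H^{n+1}_\loc((x_1,\infty))).$$
Then \eqref{prop} holds for all $\epsilon,v,R>0$.
\end{corollary}

Since every $\alpha>0$ is subcritical, one may expect Theorem \ref{thm1} to hold for all $\alpha>0$. It does not.

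\begin{theorem}\label{thm2}
For some $\alpha_0>0$, equation \eqref{model} has a weak solution of class $C^{2,\alpha_0}$ on $(-1,1)\times[0,1]$ which equals $x^2/2$ for $x\ge0$, and such that, for every $t$, $\p_x^2u(\cdot,t)$ is not in $C^{1/3}$ on any subinterval of $(-1,0)$.
\end{theorem}

Next we turn to the initial value problem (IVP), where regularity near $x=+\infty$ has to be deduced from the datum. We replace the hypothesis $\p_zb\le0$ by the weaker one
\begin{equation}\label{M}
\p_zb(y,0,0)\le Cy^2\quad\text{for }|y|\le1\text{ and some }C>0.\tag{M}
\end{equation}

\begin{theorem}\label{thm3}
Assume \eqref{M} and $b(0)=0$. For every $u_0\in H^4(\R)$ there are $T=T(\|u_0\|_{H^4})>0$ and a solution $u\in L^\infty([0,T]:H^4(\R))$ of \eqref{eq} with datum $u_0$ which has the following property. Whenever $n\ge4$ is an integer and $u_0\in H^n((x_0,\infty))$, the left side of \eqref{prop} is at most
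$$c(n;\epsilon;v;R;\|u_0\|_{H^4})\,\big(1+\|\p_x^nu_0\|^2_{L^2((x_0,\infty))}\big).$$
\end{theorem}

This conclusion is false for every equation which violates \eqref{M}.

\begin{theorem}\label{thm4}
Suppose that \eqref{M} fails, and let $n\ge9$ be an integer. For any $T,C>0$ there is $u_0\in C_0^\infty((0,\infty))$ with $\|u_0\|_{H^n}\le1$ such that no solution with datum $u_0$ satisfies $\sup_{[0,T]}\|u(t)\|_{H^n((0,\infty))}\le C$.
\end{theorem}

\heading{Remarks.}
\begin{enumerate}
\item On the integer scale used in \cite{LPS}, Theorem \ref{thm1} is optimal. Among weak solutions with bounded $U$, it holds in $L^\infty_tH^3_\loc$ and fails in $L^\infty_tH^2_\loc$.
\item Letting $x_0\to-\infty$ in Theorem \ref{thm3} shows that $u\in L^\infty_tH^m$ if $u_0\in H^m$. So, in the setting of Theorem A1, the two solutions agree on their common time interval.
\item Some questions are left open. We do not know whether $1/3$ is the exact H\"older threshold, nor whether Theorem \ref{thm1} holds in $H^s$ for $5/2<s\le17/6$. We do not remove the hypothesis near $+\infty$ from Corollary \ref{cor}. For the IVP we prove neither existence below $H^4$ nor any new uniqueness result.
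\end{enumerate}

The proof of Theorem \ref{thm1} has two parts. First, a modified energy with quintic leading error gives a scale invariant estimate in a cone where $u$ is already regular. Second, an iteration over frequencies carries the regularity across the vertex of the cone. Each part uses $\alpha>1/3$.

Several tools are borrowed. Increasing weights go back to Kato \cite{K}, and weights depending on $a$ to \cite{CKS}. Our corrections to the energy are in the spirit of \cite{CKSTT,Kw}. The commutator argument in the second part is that of Constantin, E and Titi \cite{CET}. Condition \eqref{M} is of Mizohata type, compare \cite{A,AAW,HG}, and Theorem \ref{thm4} uses the duality method of Jeong and Oh \cite{JO}. Theorem \ref{thm2} follows Nash's scheme \cite{N}; convex integration was applied to the semilinear generalized KdV equation in \cite{GMPR}.

The modified energies are built in Section 2. Theorem \ref{thm1} is proved in Section 3, Theorem \ref{thm3} in Section 4, and Theorems \ref{thm2} and \ref{thm4} in Section 5.

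\section{Modified energies}

Write $w=\p_x^2u$, $w_j=\p_x^jw$ and $F=a(U)w_1+b(U)$. A \emph{monomial of type $(p,d)$} is an expression $c(U)w_{j_1}\cdots w_{j_d}$ with $c$ smooth, $j_i\ge1$ and $\sum j_i=p$. We call $p$ its weight, $d$ its degree and the $j_i$ its indices. A polynomial is a finite sum of monomials.

Let $D_x$ be the total derivative, and let $D_t$ be the derivation defined by $D_t\p_x^ku=-D_x^kF$. They raise the weight by at most $1$ and $3$, respectively. If $\p_tu+F=E$, then for any polynomial $P$
$$\p_tP=D_tP+P'[E],\qquad P'[E]=\sum_k\frac{\p P}{\p(\p_x^ku)}\,\p_x^kE.$$
With $\tilde b=\p_zb-y'\p_ya-z\,\p_{y'}a$, the Leibniz rule gives, for $m\ge2$,
\begin{equation}\label{wm}
D_tw_m=-aw_{m+3}-\big((m+3)D_xa+\tilde b\big)w_{m+2}+\cdots,
\end{equation}
where the omitted terms have indices at most $m+1$ and are affine in $w_{m+1}$.

Suppose that the largest index $j\ge2$ of a monomial occurs only once. The monomial is then $Mw_{j-1}^iw_j$, where $M$ has indices at most $j-2$, and
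\begin{equation}\label{ibp}
(i+1)Mw_{j-1}^iw_j=D_x(Mw_{j-1}^{i+1})-(D_xM)w_{j-1}^{i+1}.
\end{equation}
Modulo a total derivative, this lowers the largest index without raising the weight or lowering the degree. In particular, let $l\ge3$, and let $P$ have weight at most $2l$, degree at least $2$, and part of type $(2l,2)$ equal to $\sum c_iw_iw_{2l-i}$. Repeated use of \eqref{ibp} yields
\begin{equation}\label{red}
\int\varphi P\,dx=\int\varphi\Big(\sum_i(-1)^{l-i}c_i\Big)w_l^2\,dx+\sum_{k\ge0}\int\p_x^k\varphi\,P_k\,dx,
\end{equation}
where $P_k$ has indices less than $l$, weight at most $2l-k$ and degree at least $2$.

\begin{lemma}\label{energy}
For each $m\ge2$ there are smooth functions $g(U)>0$, $\beta(U)$ and polynomials $e,R_0,R_1,\dots$ such that, for smooth solutions of $\p_tu+F=E$ and test functions $\varphi(x,t)$,
\begin{equation}\label{id}
\begin{split}
\frac d{dt}\int\varphi e\,dx&+\int(3ag\,\varphi_x-\beta\varphi)\,w_{m+1}^2\,dx\\
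&=\int\Big(\varphi_te+\sum_k\p_x^k\varphi\,R_k+\varphi\,e'[E]\Big)dx.
\end{split}
\end{equation}
Moreover:
\begin{enumerate}
\item[(i)] $e-gw_m^2$ has indices less than $m$, weight at most $2m$ and degree at least $3$;
\item[(ii)] $R_k$ has indices at most $m$, weight at most $2m+3-k$ and degree at least $2$, except for one term $c(U)w_m$ in $R_0$, with $c(0)=0$;
\item[(iii)] every monomial of $R_0$ satisfies $p-d\le2m-2$;
\item[(iv)] $\beta/g=2\p_zb(u,0,0)+O(|U|^2)$ for bounded $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to obtain
\begin{equation}\label{alg}
D_te=\beta w_{m+1}^2+R_0+D_xf,
\end{equation}
where $f$ has weight at most $2m+2$, degree at least $2$, and part of type $(2m+2,2)$ equal to $ag(w_{m+1}^2-2w_mw_{m+2})$. Then \eqref{id} follows by applying \eqref{red}, with $l=m+1$, to $\int\varphi_xf$.

By \eqref{wm} and \eqref{ibp}, $D_t(gw_m^2)$ has the form \eqref{alg}, with a remainder $R$ of indices at most $m$ in place of $R_0$, and with
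$$\beta=-3D_x(ag)+2g\big((m+3)D_xa+\tilde b\big).$$
The only term of degree less than $2$ is $2gw_m$ times the part of degree $0$ of $D_tw_m$, and that part vanishes at $U=0$. Take $g=a^{(2m+3)/3}e^{\kappa_1y+\kappa_2y'}$. Then
$$\beta=g\,\big(2\tilde b-3a(\kappa_1y'+\kappa_2z)\big)$$
depends on $U$ only. We choose $\kappa_1,\kappa_2$ to cancel the terms linear in $y'$ and $z$, which gives (iv).

The monomials of $R$ which violate (iii) have one of the types
\begin{equation}\label{bad}
(2m+3,3),\qquad(2m+3,4),\qquad(2m+2,3).
\end{equation}
We remove them in this order. Identify $w_{j_1}\cdots w_{j_d}$ with the symmetrization of $\xi_1^{j_1}\cdots\xi_d^{j_d}$. Polynomials of type $(p,d)$ with constant coefficients then correspond to symmetric forms of degree $p$ divisible by $\pi=\xi_1\cdots\xi_d$. Multiplication by $\sigma_k=\sum_i\xi_i^k$ corresponds to the derivation $w_j\mapsto w_{j+k}$.

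Let $c(U)M$ be a monomial to be removed. We claim that $M/\pi$ lies in the ideal of symmetric polynomials generated by $\sigma_1$ and $\sigma_3$. For the last two types in \eqref{bad}, $M/\pi$ is a polynomial in $\sigma_1,\dots,\sigma_4$ of odd degree $2m-1$ in $\xi$, so the claim holds. A monomial of $R$ of the first type has indices at most $m$, hence all at least $3$. So $M/\pi$ is divisible by $\pi$, and $3\pi\equiv\sigma_3$ modulo $\sigma_1$. This proves the claim.

Thus $M=\sigma_1M'+\sigma_3M''$, where $M'$ and $M''$ have constant coefficients and types $(p-1,d)$ and $(p-3,d)$. Changing $M''$ by a multiple of $\sigma_1$ as in \eqref{ibp}, we may assume that in each of its monomials the largest index is repeated. Its indices are then less than $m$. Now
$$cM+D_t(a^{-1}cM'')=D_x(cM')+\cdots,$$
where each omitted term has weight $p$ and degree greater than $d$, or weight less than $p$ and degree at least $d$, or weight at most $p-4$ and degree $d-1$. Such a term satisfies (iii) or has a later type in \eqref{bad}. Adding the terms $a^{-1}cM''$ to $gw_m^2$, we obtain $e$ satisfying (i), and a remainder satisfying (iii).

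Finally, under (iii) an index larger than $m$ cannot be repeated, so \eqref{ibp} removes all such indices. No step after the first changes the part of $f$ of type $(2m+2,2)$.
\end{proof}

The remainders will be estimated by pointwise interpolation; see \cite{MS} for inequalities of this kind.

\begin{lemma}\label{interp}
Let $k\ge2$ and $0<\alpha\le1$. Let $\ell$ and $\omega$ be positive functions with $\ell\le1$ and $|\ell'|\le1/4$. Suppose that $\omega$ varies by at most a fixed factor on each $J_x=(x-\ell(x),x+\ell(x))$. Let $w\in H^k_\loc$, and let $H(x)>0$ bound the $C^\alpha(J_x)$ seminorm of $w$. Then there is a function $\Lambda_k\ge1/\ell$ such that
$$|w_j|\lesssim H\Lambda_k^{j-\alpha}\quad\text{a.e.},\qquad1\le j\le k,$$
and, for any measurable set $\Omega$, with $\Omega^*=\bigcup_{x\in\Omega}J_x$,
$$\int_\Omega\omega H^2\Lambda_k^{2(k-\alpha)}\lesssim\int_{\Omega^*}\omega w_k^2+\int_\Omega\omega H^2\ell^{-2(k-\alpha)}.$$
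\end{lemma}

\begin{proof}
Let $\mathcal M(x)=\sup_{r\le\ell(x)}r^{-1}\int_{x-r}^{x+r}|w_k|$. For $1\le j<k$ one has $|f^{(j)}(0)|\lesssim\operatorname{osc}f+\|f^{(k)}\|_{L^1}$ on $(-1,1)$. By scaling,
$$|w_j(x)|\lesssim Hr^{\alpha-j}+r^{k-j}\mathcal M(x),\qquad r\le\ell(x),$$
and this also holds a.e.\ for $j=k$. Take $\Lambda_k=\ell^{-1}+(\mathcal M/H)^{1/(k-\alpha)}$ and $r=1/\Lambda_k$. The integral bound follows from the Hardy--Littlewood inequality on the intervals of a Whitney covering adapted to $\ell$.
\end{proof}

We shall combine this with Young's inequality: for any $\kappa>0$,
\begin{equation}\label{young}
\ell^{-i}\Lambda_k^\gamma\le\kappa\Lambda_k^{\gamma'}+C_\kappa\ell^{-\gamma'}\quad\text{if }0\le\gamma<\gamma'\text{ and }i+\gamma\le\gamma'.
\end{equation}

\section{Rough solutions}

Theorem \ref{thm1} reduces to the following statement.

\begin{proposition}\label{vertex}
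Let $\alpha$, $n$ and $u$ be as in Theorem \ref{thm1}, and let $(x_*,t_*)\in I\times[0,T]$. If $t_*=0$, assume that $u(\cdot,0)$ is in $H^n$ near $x_*$. If for some $r>0$ all points of the cone
$$\mathcal C=\{0<x-x_*\le r,\ |t-t_*|\le(x-x_*)^3,\ 0\le t\le T\}$$
are $n$-regular, then so is $(x_*,t_*)$.
\end{proposition}

\heading{Proof of Theorem \ref{thm1}.}
The set of $n$-regular points is relatively open. Choose $\epsilon>0$, with $\epsilon<t_0$ if $t_0>0$, so that $(x_1,t)$ is $n$-regular for $|t-t_0|\le\epsilon$, $t\in[0,T]$. Consider the compact set
$$\{x_0+\epsilon^{-1}(x_1-x_0)|t-t_0|\le x\le x_1,\ 0\le t\le T\}.$$
If it contains points which are not $n$-regular, pick one, $(x_*,t_*)$, with $x_*$ maximal. Then $x_*<x_1$. For small $r$ the cone $\mathcal C$ lies in this set, and so consists of $n$-regular points. This contradicts Proposition \ref{vertex}.\qed

\heading{Proof of Proposition \ref{vertex}.}
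We may assume that $x_*=0$ and $1/3<\alpha\le1/2$. We may also decrease $r$, and we take $r^3<t_*$ if $t_*>0$. Let $M\ge1$ bound $\|U(t)\|_{C^\alpha}$ in a neighborhood of the vertex containing $\mathcal C$.

Fix an integer $N>n$ and an even $K\in C_0^\infty((-1,1))$ with $\int K=1$ and $\int x^kK=0$ for $1\le k\le N+2$. Let $S_\lambda$ be convolution in $x$ with $\lambda K(\lambda x)$.

\heading{Step 1.} \emph{The energy identity at regular points.}
We use Lemma \ref{energy} with $m=2$, so that $e=gw_2^2+c_1(U)w_1^4+c_2(U)w_1^3$. We claim that the time integrated form of \eqref{id} holds for $u$, with $E=0$, whenever the support of $\varphi$ is a compact set of $4$-regular points.

Indeed, $u^\lambda=S_\lambda u$ solves the equation with $E=F(u^\lambda)-S_\lambda F(u)$. Write $D_x^3F=a(U)\p_x^6u+\mathcal F(u)$. Since $u\in L^\infty H^4\cap L^2H^5$ locally, $\mathcal F(u^\lambda)$ and $S_\lambda\mathcal F(u)$ both tend to $\mathcal F(u)$ in $L^2_{x,t}$. As $U$ is Lipschitz in $x$, Friedrichs' lemma gives $[a(U),S_\lambda]\p_x^6u\to0$ in $L^2_{x,t}$. Also
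$$|a(U^\lambda)-a(U)|\,|\p_x^6u^\lambda|\lesssim\lambda^{-1}|\p_x^6u^\lambda|\to0\quad\text{in }L^2_{x,t}.$$
Hence $E\to0$ in $L^2H^3$ locally. After one integration by parts in the term containing $\p_x^4E$, we get $\iint\varphi e'[E]\to0$. All other terms in \eqref{id} converge, because they are at most quadratic in $w_3$ or cubic in $w_2$.

\heading{Step 2.} \emph{An estimate in the cone.}
For $0<h<r/20$ put $\tau=(h^3+|t-t_*|)^{1/3}$, and for $x>\tau$ put
$$\psi=1-\tau^3/x^3,\quad\omega=\psi^7,\quad\ell=(x-\tau)/4,\quad\varphi=x\psi^8\chi(x).$$
Here $\chi$ is a cutoff equal to $1$ for $x\le r/2$ and to $0$ for $x\ge r$. Set $\varphi=0$ for $x\le\tau$. The support of $\varphi$ is a compact subset of $\mathcal C$. The part $x\ge r/2$ of the cone is compact and regular, so its contribution to every term below is bounded independently of $h$. The same is true of the initial term when $t_*=0$.

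On $\tau<x\le r/2$ we have $x\psi\sim\ell$ and
$$\varphi_x\ge\omega,\qquad|\p_x^k\varphi|\lesssim\omega\ell^{1-k}\ \ (0\le k\le7),\qquad|\varphi_t|\lesssim\omega\ell^{-2}.$$
In particular $3ag\varphi_x-\beta\varphi\ge c\,\omega$ if $r$ is small. Apply Lemma \ref{interp} with $k=3$ and $H=M$. A monomial of type $(p,d)$ with indices at most $3$ is then $O(\Lambda_3^{p-d\alpha})$.

All monomials in $e$ and in the $R_k$ satisfy
\begin{equation}\label{third}
p-d\alpha<6-2\alpha.
\end{equation}
For $p\le6$ this holds because either $d\ge3$ or $p\le4$. The value $p=7$ occurs only in $R_0$, where (iii) gives $d\ge5$; and $7-5\alpha<6-2\alpha$ precisely when $\alpha>1/3$. Moreover, $k-1+p-d\alpha\le6-2\alpha$ in $R_k$ for $k\ge1$, and $2+p-d\alpha\le6-2\alpha$ in $e$.

By \eqref{young}, the integrand on the right of \eqref{id} is therefore at most $\kappa\omega\Lambda_3^{6-2\alpha}+C_\kappa\omega\ell^{2\alpha-6}$. For small $\kappa$ the first term is absorbed, by Lemma \ref{interp}. For the second,
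$$\iint\omega\ell^{2\alpha-6}\,dxdt\lesssim\int\tau^{2\alpha-5}\,dt\lesssim h^{2\alpha-2}.$$
Next apply Lemma \ref{interp} with $k=2$ and weight $\varphi$. Since $|e-gw_2^2|\lesssim\Lambda_2^{4-4\alpha}$, we obtain
$$\int\varphi e\ge c\int_{x\le r/2}\varphi w_2^2-C\int_{x\le r/2}\varphi\ell^{2\alpha-4}-C\ge c\int_{x\le r/2}\varphi w_2^2-Ch^{2\alpha-2}.$$
On $2h\le x\le6h$, $|t-t_*|\le2h^3$ we have $\psi\ge5/8$. We conclude that, on this rectangle,
\begin{equation}\label{cone}
h\sup_t\int w_2^2\,dx+\iint w_3^2\,dxdt\le Ch^{2\alpha-2},
\end{equation}
with $C$ independent of $h$.

\heading{Step 3.} \emph{Rescaling and high frequency tails.}
From now on $U$ and $w$ are evaluated at $(hx,t_*+h^3t)$, and derivatives refer to the new variables. Here $-3<x<6$, and $t$ ranges over the set $\mathcal T$ of $t\in[-2,1]$ with $t_*+h^3t\in[0,T]$. For small $h$, the left endpoint of $\mathcal T$ is $-2$ if $t_*>0$, and $0$ if $t_*=0$. Write $U=(Y,w)$, $Y=(Y_1,Y_2)$ and $q=Y_2/h$. Then
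\begin{equation}\label{q}
q_t+\p_x^2A(U)+h\,\p_xB(U)=0,\qquad q_x=w,\qquad Y_x=h(Y_2,w).
\end{equation}
Given $\delta>0$, by \eqref{cone} we can choose $h\le\delta$ so that
\begin{equation}\label{small}
\sup_t\,[U]_{C^\alpha((-3,6))}+\sup_t\|w_2\|_{L^2((2,6))}+\|w_3\|_{L^2((2,6)\times\mathcal T)}\le\delta,
\end{equation}
and so that $\|w_2(0)\|_{L^2((-3,6))}\le\delta$ if $t_*=0$.

We shall choose $\eta>0$ small, then a dyadic $\lambda_0$ large, and then $\delta\le\eta\lambda_0^{-N-4}$ small. Constants below depend only on $a,b,M,n,K$. For dyadic $\lambda\ge\lambda_0$ let $\zeta_\lambda=(1-S_\lambda)q$ and
$$I_\lambda=(-1-\lambda^{-1/4},5),\qquad\mathcal T_\lambda=\mathcal T\cap(-1-\lambda^{-1/4},\infty),$$
$$X_\lambda=\|\p_x\zeta_\lambda\|_{L^2(I_\lambda\times\mathcal T_\lambda)},\qquad W_\lambda=\sup_{\mathcal T_\lambda}\|\zeta_\lambda\|_{L^2(I_\lambda)}.$$
We prove by induction that
\begin{equation}\label{ind}
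X_\lambda+W_\lambda\le\eta\lambda^{-3}.
\end{equation}
For $\lambda=\lambda_0$ this follows from \eqref{small}. Let $\lambda>\lambda_0$, assume \eqref{ind} for all smaller values, and put
$$Z_\lambda=\lambda^{-N}\Big(\eta+\sum_{\lambda_0\le\mu<\lambda}\mu^NX_\mu\Big)\lesssim\eta\lambda^{-3}.$$
Abbreviate $S=S_\lambda$, $\zeta=\zeta_\lambda$, $\bar U=SU=(\bar Y,\bar w)$ and $V=U-\bar U=(V',\zeta_x)$. By \eqref{small}, $|V|\lesssim\delta$.

Let $Q$ be the part of the domain where $x<4$ and both $x$ and $t$ exceed $-1-\frac{11}{10}\lambda^{-1/4}$. Norms are now taken over $Q$, or over its enlargement by $O(1/\lambda)$ in $x$, and $\|\cdot\|$ is the $L^2_{x,t}$ norm. For $\mu\le\lambda/2$, the enlargement of $Q$ by $O(1/\mu)$ in $x$ lies in $I_\mu\times\mathcal T_\mu$, provided that $\lambda_0$ is large. We claim that
\begin{gather}
\|V\|+\lambda\|\zeta\|+\lambda\|V'\|+\lambda^{-N}\sum_{k=1}^N\|\p_x^k\bar U\|+\lambda^{-N-1}\|\p_x^{N+1}\bar U\|\lesssim Z_\lambda,\label{L2}\\
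\|\bar U_x\|_{L^\infty}+\lambda^3\sup_t\|\zeta\|_{L^2_x}\lesssim\eta.\label{sup}
\end{gather}

To see this, sum the identity
\begin{equation}\label{tel}
S_{2\mu}-S_\mu=S_{2\mu}(1-S_\mu)-S_\mu(1-S_{2\mu})
\end{equation}
over $\lambda_0\le\mu\le\lambda/4$. This gives $\|\p_x^kS_{\lambda/2}w\|\lesssim\lambda^NZ_\lambda$ for $1\le k\le N$. Writing $w=S_{\lambda/2}w+\p_x\zeta_{\lambda/2}$, we get the same bound for $\p_x^k\bar w$.

Let $P$ be convolution with the dilate, to scale $1/\lambda$, of a fixed compactly supported measure whose moments of order less than $N$ vanish. The same splitting of $w$ gives
$$\|Pw\|\lesssim\lambda^{-N}\|\p_x^NS_{\lambda/2}w\|+X_{\lambda/2}\lesssim Z_\lambda.$$
This applies to $\lambda^j\p_x^{-j}(1-S)$ for $j=0,1,2$, and to $\lambda^{-N-1}\p_x^{N+1}S$. Together with $Y_x=h(Y_2,w)$, it proves \eqref{L2}. Applied to $q$ at a fixed time, the same argument gives
$$\sup_t\|\zeta\|_{L^2_x}\lesssim\lambda^{-N}\Big(\eta+\sum_{\mu<\lambda}\mu^NW_\mu\Big)\lesssim\eta\lambda^{-3}.$$
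Finally, \eqref{tel} and Bernstein's inequality give $|\bar w_x|\lesssim\lambda_0\delta+\sum_{\mu<\lambda}\mu^{5/2}W_\mu\lesssim\eta$. This proves \eqref{sup}.

\heading{Step 4.} \emph{The energy of the tail.}
Define
$$\Gamma(x,t,s)=A(Y,\bar w+s)-A(\bar U),\qquad\mathcal G(x,t,s)=\int_0^s\Gamma(x,t,s')\,ds',$$
and $\mathcal R=A(\bar U)-SA(U)$. When the arguments are omitted, $\Gamma$, $\mathcal G$ and the partial derivative $\mathcal G_x$ are evaluated at $s=\zeta_x$. Thus $\Gamma=A(U)-A(\bar U)$, and \eqref{q} gives
\begin{equation}\label{zeta}
\zeta_t+\p_x^2(\Gamma+\mathcal R)+h\,\p_x(1-S)B(U)=0.
\end{equation}

Take $\varphi=e^x\chi(x)\theta(t)$ supported in $\overline Q$, with $0\le\chi,\theta\le1$. We require that $\chi=\theta=1$ on $(I_\lambda\cap\{x\le3\})\times\mathcal T_\lambda$, and that $\chi$ be nondecreasing for $x\le3$. The $k$-th derivatives of the cutoffs are $O(\lambda^{k/4})$, and those of $\chi$ are $O(1)$ for $x\ge3$. Then, in integrated form,
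\begin{equation}\label{tail}
\begin{split}
\frac12\frac d{dt}\int\varphi\zeta^2&+\int\varphi_x(2\zeta_x\Gamma-\mathcal G)=\int\Big(\frac12\varphi_t\zeta^2-\varphi_{xx}\zeta\Gamma+\varphi\mathcal G_x\Big)\\
&-\int(\varphi\zeta)_{xx}\mathcal R+h\int(\varphi\zeta)_x(1-S)B(U).
\end{split}
\end{equation}

Formally, this follows on multiplying \eqref{zeta} by $\varphi\zeta$ and using $\Gamma\zeta_{xx}=\p_x(\mathcal G)-\mathcal G_x$. To justify it, apply $S_\Lambda$ to \eqref{zeta} and multiply by $\varphi S_\Lambda\zeta$. The function $\Gamma(x,t,s)$ is Lipschitz in $x$ and smooth in $s$, and $\zeta_x\in C^\alpha$. Hence Taylor's formula gives
$$S_\Lambda\big[\Gamma(\cdot,t,\zeta_x)\big]=\Gamma(x,t,S_\Lambda\zeta_x)+O(\Lambda^{-2\alpha}).$$
Since $(\varphi S_\Lambda\zeta)_{xx}=O(\Lambda^{1-\alpha})$, the resulting error is $O(\Lambda^{1-3\alpha})$, which tends to zero as $\Lambda\to\infty$. The other terms converge, as $\mathcal R$ is smooth in $x$.

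We estimate the terms of \eqref{tail}, integrated in time. We have $\Gamma(x,t,s)=a(\bar U)s+O(|V'|+\delta|s|)$ for $|s|\lesssim\delta$. So, for small $\delta$,
$$c\,\zeta_x^2-C|V'|^2\le2\zeta_x\Gamma-\mathcal G\le C|V|^2.$$
By \eqref{sup} and $|Y_x-\bar Y_x|\le h|V|$, we also have $|\mathcal G_x|\lesssim\eta|V|^2$. By \eqref{L2}, the terms $\varphi_x|V'|^2$, $\varphi_t\zeta^2$, $\varphi_{xx}\zeta\Gamma$ and $\varphi\mathcal G_x$ then contribute $O((\lambda^{-1/2}+\eta)Z_\lambda^2)$.

Next, $\|(\varphi\zeta)_x\|\lesssim Z_\lambda$. Moser's inequality gives
$$\|(1-S)B(U)\|\lesssim\|V\|+\lambda^{-N}\|\p_x^NB(\bar U)\|\lesssim Z_\lambda,$$
so the last term of \eqref{tail} is $O(\eta Z_\lambda^2)$.

It remains to treat $\mathcal R$. Put $\mathbf a=\nabla A(\bar U)$ and write $A(U)=A(\bar U)+\mathbf aV+\mathcal Q$, where $|\mathcal Q|\lesssim|V|^2$. Since $SV=(1-S)\bar U$,
$$\mathcal R=\mathcal R_1-S\mathcal Q,\qquad\p_x\mathcal R_1=-[S,\mathbf a]\bar U_x-\mathbf a_xSV-\p_x[S,\mathbf a]V.$$
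By \eqref{sup},
$$\Big|\iint(\varphi\zeta)_{xx}S\mathcal Q\Big|\lesssim\lambda^{5/2}\sup_t\|\zeta\|_{L^2_x}\,\|V\|^2\lesssim\eta Z_\lambda^2.$$
Since $|\mathbf a_x|\lesssim\eta$, the last two terms of $\p_x\mathcal R_1$ have norm $O(\eta\|V\|)$. The first is, up to sign,
$$\int\lambda K(\lambda x')\,\big(\mathbf a(x-x')-\mathbf a(x)\big)\,\bar U_x(x-x')\,dx'.$$
Expand the product of the last two factors in $x'$ to order $N$. Only the remainder contributes. The $N$-th derivative consists of $(\mathbf a(x-x')-\mathbf a(x))\p_x^{N+1}\bar U$ and of bounded multiples of products of at least two factors $\p_x^{k_i}\bar U_x$, with $\sum k_i\le N-1$. The Gagliardo--Nirenberg inequalities, \eqref{L2} and \eqref{sup} give
$$\|[S,\mathbf a]\bar U_x\|\lesssim\eta\lambda^{-N}\Big(\lambda^{-1}\|\p_x^{N+1}\bar U\|+\sum_{k=1}^N\|\p_x^k\bar U\|\Big)\lesssim\eta Z_\lambda.$$
Thus the whole contribution of $\mathcal R$ is $O(\eta Z_\lambda^2)$.

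Let $\widetilde W_\lambda$ be defined as $W_\lambda$, with $I_\lambda\cap\{x<3\}$ in place of $I_\lambda$. Put
$$J_\lambda=\|\p_x\zeta_\lambda\|_{L^2((3,5)\times\mathcal T)}+\|\zeta_\lambda(0)\|_{L^2((-2,5))},$$
the second term being present only if $t_*=0$. For $x\le3$ we have $\varphi_x\ge0$, and $\varphi_x\ge c$ where $\chi=\theta=1$. Hence we have shown that
\begin{equation}\label{rec}
X_\lambda^2+\widetilde W_\lambda^2\le CJ_\lambda^2+C(\eta+\lambda_0^{-1/2})Z_\lambda^2.
\end{equation}

\heading{Step 5.} \emph{Conclusion.}
By \eqref{small} and the bound on the datum,
$$J_\lambda+\sup_t\|\zeta_\lambda\|_{L^2((3,5))}\lesssim\delta\lambda^{-3}.$$
As $Z_\lambda\lesssim\eta\lambda^{-3}$, inequality \eqref{rec} implies \eqref{ind} when $\eta$, $1/\lambda_0$ and $\delta/\eta$ are small. So \eqref{rec} holds for all $\lambda>\lambda_0$.

The rectangle $[2,6]\times\mathcal T$ corresponds to a compact subset of $\mathcal C$. By $n$-regularity there, and by the hypothesis on the datum, $\sum\lambda^{2(n-1)}J_\lambda^2<\infty$. Since $N>n-1$, Young's inequality for convolutions gives
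$$\sum_{\lambda\le\Lambda}\lambda^{2(n-1)}Z_\lambda^2\lesssim1+\sum_{\mu<\Lambda}\mu^{2(n-1)}X_\mu^2.$$
Sum \eqref{rec} over $\lambda\le\Lambda$ with the weights $\lambda^{2(n-1)}$, absorb the last term, and let $\Lambda\to\infty$. We obtain
$$\sum_\lambda\lambda^{2(n-1)}(X_\lambda^2+\widetilde W_\lambda^2)<\infty.$$
By \eqref{tel} and the characterization of Sobolev spaces by dyadic approximation, $w\in L^2H^{n-1}$ and $q\in L^\infty H^{n-1}$ for $|x|<1/2$ and $t\in\mathcal T\cap(-1,\infty)$. Thus the vertex is $n$-regular.\qed

\section{The initial value problem in $H^4$}

\heading{Proof of Theorem \ref{thm3}.}
For $0<\nu<1$ let $u=u^\nu$ solve
$$\p_tu+F=-\nu\p_x^4u,\qquad u(0)=S_{1/\nu}u_0.$$
The linear semigroup gains three derivatives at the integrable cost $C_\nu t^{-3/4}$. Since $b(0)=0$, we have $\|F\|_{H^{s-3}}\le C(\|u\|_{H^4})\|u\|_{H^s}$ for integers $s\ge4$. So the contraction principle gives a solution in $C_tH^\infty$, which persists as long as its $H^4$ norm is bounded.

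Assume that $\|u(t)\|_{H^4}\le M$ on $[0,T']$, with $T'\le1$. We write $C_0$ for constants which depend on $\|u_0\|_{H^4}$ but not on $M$. No constant depends on $\nu$.

\heading{Step 1.} \emph{A time independent weight.}
Let $\chi_j(x)=\chi_0(x-j)\ge0$ be a cutoff equal to $1$ on $(j,j+1)$ and supported in $(j-1,j+2)$. For $k\le3$,
$$\frac d{dt}\int\chi_j(\p_x^ku)^2\,dx\le C(M)\|u\|^2_{H^4((j-1,j+2))}.$$
Indeed, for $k=3$ write $\int\chi_jw_1D_x^3F=\int(\chi_jw_1)_{xx}D_xF$. Here $D_xF=aw_2+f_0(U,w_1)$ with $f_0(0)=0$, and one more integration by parts removes $w_3$. The cases $k<3$ are easier. The viscosity contributes $-2\nu\int\chi_j(\p_x^{k+2}u)^2$ plus admissible terms.

Put $\rho_j=\sup_{[0,T']}\|u\|^2_{H^3((j,j+1))}$. Summing in $j$, we get $\sum\rho_j\le C_0$ provided that $T'\le T(M)$. In particular $\|u\|_{H^3}\le C_0$. We may assume $u\not\equiv0$. The function
$$\rho(x)=\sum_j\rho_j\,e^{-\langle x-j\rangle}>0$$
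satisfies $|U|^2\lesssim\rho$, $|\rho^{(k)}|\lesssim\rho$ and $\int\rho\le C_0$.

Fix $m\ge2$. By \eqref{M} and Lemma \ref{energy}(iv), $\beta\le K_0\,ag\rho$ for some positive $K_0\le C_0$. Set
$$\Phi(x)=\exp\Big(K_0\int_{-\infty}^x\rho\Big),\qquad\text{so that }1\le\Phi\le C_0.$$

\heading{Step 2.} \emph{A priori estimate.}
Use \eqref{id} with $E=-\nu\p_x^4u$ and $\varphi=\chi\Phi$. We take either $\chi=1$ and $\ell=1/4$, or
$$\chi=\Big(\frac{X}{1+X}\Big)^{2m+4},\quad\ell=\frac{\min(1,X)}4,\quad X=\Big(x+vt-x_0-\frac\epsilon2\Big)_+.$$
Put $\omega=\varphi_x\ge K_0\rho\varphi$. Then $3ag\varphi_x-\beta\varphi\ge2ag\,\omega$. On the support of $\varphi$,
$$|\varphi_t|\lesssim\omega\lesssim\varphi/\ell,\qquad|\p_x^k\varphi|\lesssim\omega\ell^{1-k}\ \ (k\ge1),\qquad\varphi\ell^{-2m-2}\lesssim1.$$
Apply Lemma \ref{interp} with $\alpha=1$ and
$$H=\|u\|_{W^{3,\infty}((x-1,x+1))}+\langle x\rangle^{-1},\qquad\|H\|_{L^2}+\|H\|_{L^\infty}\le C(M).$$
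Each monomial which occurs is then $O(H^2\Lambda_k^{p-d})$, for any $k\ge2$ at least as large as its indices. We treat three groups of terms.

By (iii) and Lemma \ref{interp} with $k=m$ and weight $\varphi$,
$$\int\varphi|R_0|\le C\Big(1+\int\varphi w_m^2\Big).$$

For $k\ge1$, the monomials of $R_k$ satisfy $p-d<2m$ and $k-1+p-d\le2m$, by (ii). Those of $e$ satisfy $p-d\le2m-2$. So \eqref{young} and Lemma \ref{interp}, with $\Lambda_{m+1}$ and weight $\omega$, bound the corresponding terms by $\int ag\,\omega w_{m+1}^2+C$.

The polynomial $e'[\p_x^4u]$ has weight at most $2m+4$ and degree at least $2$. Its part of type $(2m+4,2)$ is $2gw_mw_{m+4}$. By \eqref{red},
$$\int\varphi e'[E]=-2\nu\int\varphi gw_{m+2}^2-\nu\sum_k\int\p_x^k\varphi\,P_k,$$
where the monomials of $P_k$ satisfy $p-d<2m+2$ and $k+p-d\le2m+2$. Using $\Lambda_{m+2}$ and the weight $\varphi$, we find that this is at most $C\nu$.

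In the same way, (i) gives $\int\varphi|e-gw_m^2|\le\frac12\int\varphi gw_m^2+C$. Altogether,
\begin{equation}\label{gron}
\frac d{dt}\int\varphi e+\int ag\,\omega w_{m+1}^2\le C\Big(1+\int\varphi w_m^2\Big),
\end{equation}
with $C$ depending on $M$, $m$ and, for the second choice of $\chi$, on $v$.

First take $m=2$ and $\chi=1$. Since $\|u\|_{H^3}\le C_0$, the Gagliardo--Nirenberg inequality gives
$$C_0^{-1}\|w_2\|_{L^2}^2-C_0\le\int\Phi e\le C_0(1+\|w_2\|_{L^2}^2).$$
Hence \eqref{gron} implies $\|u(t)\|_{H^4}^2\le C_0+C(M)T'$. Choose $M^2=4C_0$ and then $T$ small. A continuity argument shows that $u^\nu$ exists on $[0,T]$ and that $\|u^\nu(t)\|_{H^4}\le M$ there.

Now take $m=n-2$ and the second choice of $\chi$. For small $\nu$, Gronwall's inequality gives
$$\sup_t\int\varphi(\p_x^nu)^2+\int_0^T\!\!\int\chi_x\,(\p_x^{n+1}u)^2\le c\,\big(1+\|\p_x^nu_0\|^2_{L^2((x_0,\infty))}\big).$$
Since $\chi_x>0$ for $X>0$, interpolation with the $H^4$ bound gives the stated estimate for $u^\nu$.

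\heading{Step 3.} \emph{Convergence as $\nu\downarrow0$.}
The functions $u^\nu$ are bounded in $L^\infty H^4$, and $\p_tu^\nu$ is bounded in $L^\infty L^2$. A subsequence, independent of $n$ and $x_0$, converges in $C([0,T]:H^3_\loc)$ to a solution with datum $u_0$. The estimates pass to the limit by weak lower semicontinuity.\qed

\section{Counterexamples}

\heading{Proof of Theorem \ref{thm2}.}
Here $A(z)=z+z^3/3$. We construct $\psi$ on $[-1,1]\times[0,1]$ with $\psi_t+A(\psi_{xxx})=0$, and take $u=\psi_x$.

\heading{Step 1.} \emph{Periodic profiles.}
For a parameter $w$ near $1$, consider the equation for $Z(\theta)$
$$k^3Z''=A^{-1}(A(w)-Z)-w=-\frac Z{A'(w)}-\frac{A''(w)}{2A'(w)^3}Z^2+O(Z^3).$$
The origin is a nondegenerate center. So, for small $s$, the solution with $Z(0)=s$, $Z'(0)=0$ is $2\pi$-periodic for a suitable $k=k(w,s)$ close to $A'(w)^{-1/3}$. Rescaling $Z$ by $s$ and using the implicit function theorem, we see that $k$ and $Z=s\cos\theta+O(s^2)$ are analytic, also at $s=0$.

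Averaging the equation shows that the mean of $Z$ is
$$-\frac{A''(w)}{4A'(w)^2}\,s^2+O(s^3).$$
Since $A''(1)>0$, this mean equals $-r^2$ for an analytic function $s=s(w,r)\sim r$. Then $\Pi(w,r,\theta)=\int_0^\theta(Z+r^2)\,d\theta'$ is analytic, is periodic in $\theta$, vanishes for $r=0$, and satisfies
\begin{equation}\label{profile}
\Pi_\theta+A(w+k^3\Pi_{\theta\theta\theta})=A(w)+r^2.
\end{equation}
The function $k^3\Pi_{\theta\theta\theta}$ is $O(r)$, and its oscillation is comparable to $r$.

\heading{Step 2.} \emph{One correction.}
For $L\ge2$, say that $f\in G(L)$ if $|\p^\gamma f|\le L^{|\gamma|+1}(\gamma!)^2$ for all multi-indices $\gamma$. Sums, products, derivatives, integration in $x$, and composition with a fixed Gevrey function of order $2$ all map $G(L)$ into $G(L^C)$. This follows from the formulas of Leibniz and Fa\`a di Bruno.

Suppose that $\psi,R\in G(L)$ satisfy
\begin{equation}\label{sub}
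\psi_t+A(\psi_{xxx})+R=0,
\end{equation}
with $R\ge0$ small and $w=\psi_{xxx}$ near $1$. Fix a Gevrey cutoff $0\le\chi\le1$, equal to $0$ on $(-\infty,2]$ and to $1$ on $[3,\infty)$. Put $\eta=1/L$ and
$$r=\chi(R/\eta)\sqrt{R-\eta},\qquad P=\lambda^{-3}\,\Pi\Big(w,r,\lambda^3t+\lambda\int_0^xk(w,r)\,dx'\Big).$$
Then $r\in G(L^C)$, and
$$P_t=\Pi_\theta+O(L^C/\lambda),\qquad P_{xxx}=k^3\Pi_{\theta\theta\theta}+O(L^C/\lambda).$$
Take $\lambda$ to be a large fixed power of $L$. By \eqref{profile}, the function $\psi+P$ satisfies \eqref{sub} with $R'=R-r^2-E$, where $|E|\le L^{-2}$ and $E$ vanishes outside the support of $r$.

We have $R-r^2\le3\eta$ everywhere, and $R-r^2\ge\eta$ on the support of $r$. Therefore
$$\min(R,\eta/2)\le R'\le4\eta.$$
Also $\psi+P$ and $R'$ belong to $G(L^{C_1})$ for a fixed $C_1\ge2$. Nothing changes where $R<2\eta$.

\heading{Step 3.} \emph{Iteration.}
Start with $R^0=\delta e^{1/x}$ for $x<0$ and $R^0=0$ for $x\ge0$. Let $\psi^0=\phi(x)-A(1)t$, where $A(\phi''')=A(1)-R^0$ and $\phi=x^3/6$ for $x\ge0$. Take $\delta$ small and $L_0$ large. Iterate Step 2 with $L_{j+1}=L_j^{C_1}$, obtaining $\psi^j$, $R^j$ and $w^j=\psi^j_{xxx}$.

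The first correction of $w^0$ is $O(\delta^{1/2}+L_0^{-2})$, and for $j\ge1$
$$|w^{j+1}-w^j|\lesssim L_{j-1}^{-1/2},\qquad|\p_x(w^{j+1}-w^j)|\lesssim L_{j+1}^5=L_{j-1}^{5C_1^2}.$$
Hence all $w^j$ stay near $1$, and they converge in $L^\infty_tC^{\alpha_0}_x$ for some $\alpha_0>0$. The $\psi^j$ converge uniformly and $R^j\to0$. The limit gives a weak solution $u$, which equals $x^2/2$ for $x\ge0$.

Fix $(x,t)$ with $x<0$. For large $j$ we have $R^j(x,t)\ge1/(2L_{j-1})$, so the $j$-th amplitude $r$ is at least $\frac12L_{j-1}^{-1/2}$ at this point. On an interval of length $C/\lambda_j$ around $x$ the phase runs through a full period, while $w^j$ and $r$ vary by $O(L_j^{-2})$. The later corrections add up to $O(L_j^{-1/2})$. Thus the oscillation of $\p_x^2u(\cdot,t)$ on this interval is at least $cL_{j-1}^{-1/2}\ge c\lambda_j^{-1/4}$. This excludes $C^{1/3}$ regularity near $x$.\qed

\heading{Proof of Theorem \ref{thm4}.}
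Suppose that the statement is false for some $T$ and $C$. Since \eqref{M} fails, there are arbitrarily small $y\ne0$ for which $\beta_0/y^2$ is arbitrarily large, where $\beta_0=\p_zb(y,0,0)$. Put $a_0=a(y,0,0)$ and $L=c/y^2$, where $c>0$ is a small constant. Fix a real $\theta\in C_0^\infty((-1,1))$ with $\|\theta\|_{L^2}=1$, and take
$$u_0=y\,\chi_L(x)+c\,\lambda^{-n}\theta(x-L)\cos\lambda x.$$
Here $\chi_L\in C_0^\infty((0,L+3))$ equals $1$ on $[1,L+2]$, and its derivatives are bounded independently of $L$. Then $\|u_0\|_{H^n}\le1$ for small $y$ and $\lambda\ge1$. Let $u$ be a solution bounded by $C$ in $H^n((0,\infty))$. We fix $y$ and let $\lambda\to\infty$.

Since $n\ge9$, $\p_tu$ is bounded in $W^{5,\infty}((1,L+2))$. So $u=y+O(\lambda^{-2})$ in that space for $0\le t\le t_\lambda=(L-2)/(3a_0\lambda^2)$. By \eqref{wm}, the function $\mathbf v=\p_x^nu$ satisfies there
$$\mathbf v_t+a\,\mathbf v_{xxx}+a_2\mathbf v_{xx}+a_1\mathbf v_x=f,$$
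where $f=O(1)$ in $L^2$, $a_1=O(1)$ in $W^{1,\infty}$, and
$$\|a-a_0\|_{W^{3,\infty}}+\|a_2-\beta_0\|_{W^{2,\infty}}=O(\lambda^{-2}).$$
The test function
$$\Psi=\theta(x-L+3a_0\lambda^2t)\exp(-i\lambda x-ia_0\lambda^3t-\beta_0\lambda^2t)$$
is supported in $[1,L+1]$ for these times. It satisfies
$$\Psi_t+(a\Psi)_{xxx}-(a_2\Psi)_{xx}+(a_1\Psi)_x=O(\lambda)\quad\text{in }L^2.$$
Hence $\int\mathbf v\Psi\,dx$ changes by $O(\lambda^{-1})$ between $t=0$ and $t=t_\lambda$. Its modulus at $t=0$ tends to $c/2$, whereas $\|\Psi(t_\lambda)\|_{L^2}=\exp(-\beta_0(L-2)/(3a_0))$. We conclude that
$$C\ge\frac c2\exp\Big(\frac{\beta_0(L-2)}{3a_0}\Big).$$
Since $\beta_0L=c\beta_0/y^2$ can be arbitrarily large, this is a contradiction.\qed

\end{document}
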